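# A short proof of Ye's depth-2 circuit bounds for disjointness and partial match

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ye proved that the $N\times N$ disjointness matrix has depth-2 linear circuits of size $O(N^{1.244844})$, and circuits of degree $O(N^{0.319866})$. He also gave size and degree bounds for partial match. His proof uses Lyapunov exponents and machine-verified certificates. We give a short, self-contained proof of all four bounds, three of them with slightly better constants. The tools are a union bound, the binomial theorem and the Cauchy–Schwarz inequality. All the arithmetic can be checked by hand.

## 1. Introduction

A *circuit* for an integer matrix $M$ is a factorization $M=UV$ in which $U$ and $V$ have entries in $\{0,\pm1\}$. The rows of $U$ are the *inputs*, the columns of $V$ are the *outputs*, the inner indices are the *gates*, and the nonzero entries are the *wires*. The *size* of the circuit is its number of wires. Its *degree* is the largest number of wires at a single input or output.

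Let $\mathrm S(M)$ and $\mathrm D(M)$ be the least size and the least degree of a circuit for $M$. Both are submultiplicative under Kronecker products, since $UV\otimes U'V'=(U\otimes U')(V\otimes V')$. By Fekete's lemma, the limits
$$
\sigma(M)=\lim_{n\to\infty}\mathrm S(M^{\otimes n})^{1/n},\qquad
\delta(M)=\lim_{n\to\infty}\mathrm D(M^{\otimes n})^{1/n}
$$
exist. Logarithms are to base 2. Put
$$
R=\begin{pmatrix}1&1\\1&0\end{pmatrix},\qquad R_n=R^{\otimes n},\qquad P_c=\begin{pmatrix}I_c&\mathbf 1_c\end{pmatrix},
$$
and let $\psi(r)$ be the unique root $x>1$ of $x=1+x^{-r}$.

**Theorem A** (Ye [Ye, Theorem 1.1]). *For every integer $c\ge2$,*
$$
\sigma(R)<2^{1.244844},\qquad \delta(R)<2^{0.319866},\qquad
\sigma(P_c)\le c\,\psi(\log c),\qquad
\delta(P_c)\le c^{\frac{c-1}{(c-1)+c\log c}}.
$$

We prove the following, which implies Theorem A (see Section 5).

**Theorem 1.** *For every integer $c\ge 2$,*
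$$
\sigma(R)\le 2^{51/41},\qquad \delta(R)\le\sqrt{3/2},\qquad
\sigma(P_c)\le c\,\psi(\log c),\qquad
\delta(P_c)\le c^{1/(2+\log c)}.
$$
*All four bounds hold even if only the weights $0$ and $1$ are allowed.*

### Previous work

The bound on $\log\sigma(R)$ fell from $1.293$ (Yates [Ya]) to $1.272$ (Jukna and Sergeev [JS]), $1.258$ (Alman, Guan and Padaki [AGP]), $1.251$ (Sergeev [Se]) and $1.2495$ (Alman and Li [AL]). Alman and Li also proved $\log\delta(R)\le1/3$.

Ye derives Theorem A from two transfer theorems, which rest on concentration and a hole-fixing lemma. For $R$ he applies them to finite-state recursive circuits with up to 612 states. He analyses these as random matrix products, using over a thousand numerical certificates and three verification programs.

The recent preprint [NP] observes that the classical superset covering for partial match also applies to disjointness. This already gives $\log\delta(R)\le0.293815\ldots$ [NP, Corollary 12.5]. Its Section 7 obtains a further pair of bounds for $R$ within the general language developed in that paper. There the covering becomes an operation that passes a residual disjointness problem to a child circuit. I have seen only an excerpt of [NP], which omits the values and full proofs of those bounds. They may be better than the bounds here, and I claim no numerical record.

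### What is new

The contribution is the proof, chiefly that of the size bound for $R$.

* **Disjointness.** The classical covering circuit, with no child circuit, already suffices for the size bound. Two binomial sums show that its gates are very unbalanced, and one round of padding with Yates's circuits turns this imbalance into a saving.
* **Partial match.** The same circuit gives both bounds. For the size bound, averaging over $n$ cyclic intervals replaces the transfer theorem.

The proof uses no recursion, duality or transfer theorem, hole-fixing, entropy optimization or computer verification.

The following ingredients are known, and we reprove what we use. The covering circuit is due to Fredman and Volper [FV]; see also the account in [LY]. I take from [NP] the idea of applying it to disjointness. Lemma 3 is the standard random covering argument; compare [CEK, Proposition 10]. Lemma 4 is a one-step form of the rebalancing idea of [JS, AGP, Se, AL]. The parameter $\lambda$ in Section 3 is the one used in [Ye].

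### Convention

We write $F\lesssim G$ if $F\le G\cdot\operatorname{poly}(n)$. Since the limits $\sigma$ and $\delta$ exist, we may ignore such factors, and it suffices to construct circuits for infinitely many Kronecker powers.

## 2. The covering circuit

Let $\Sigma=\{0,\dots,c-1\}$. The rows of $P_c^{\otimes n}$ are strings $x\in\Sigma^n$, and its columns are patterns $y\in(\Sigma\cup\{*\})^n$. The *support* of $y$ is its set of non-star positions. The $(x,y)$ entry is $1$ if $x$ agrees with $y$ on the support of $y$, and is $0$ otherwise.

A *cover* is a family $\mathcal B$ of subsets of $[n]=\{1,\dots,n\}$, together with a choice, for every $T\subseteq[n]$, of a set $B(T)\in\mathcal B$ containing $T$.

**Lemma 2.** *Every cover gives a $0/1$ circuit for $P_c^{\otimes n}$ in which each input has $|\mathcal B|$ wires and each output with support $T$ has $c^{|B(T)\setminus T|}$ wires.*

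*Proof.* Take a gate $(B,z)$ for each $B\in\mathcal B$ and each $z\in\Sigma^B$. Join the input $x$ to the gates $(B,x|_B)$ for all $B\in\mathcal B$. Join an output $y$ with support $T$ to the gates $(B(T),z)$ for which $z$ agrees with $y$ on $T$.

A path from $x$ to $y$ can pass only through the gate $(B(T),x|_{B(T)})$. This path exists exactly when $x$ agrees with $y$ on $T$. ∎

**Lemma 3.** *Let $g\ge1$ and $n\ge3g$ be integers. There is a cover with $|B(T)\setminus T|\le g$ for all $T$, in which, for every $m$, the number of sets of size $m$ is*
$$
\lesssim\Bigl(\frac{27}{256}\Bigr)^{g}\binom{n+g}{m}.
$$
*In particular, $|\mathcal B|\lesssim(27/256)^g\,2^{n+g}$.*

*Proof.* Fix $m$ with $g\le m\le n$. A uniformly random $m$-subset of $[n]$ contains a given $(m-g)$-subset with probability
$$
p=\binom{n-m+g}{g}\Big/\binom nm=\frac{(n+g-m)!\,m!}{n!\,g!}=\binom{n+g}{g}\Big/\binom{n+g}{m}.
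$$
Draw $\lceil n/p\rceil\le 2n/p$ such sets independently. The probability that some $(m-g)$-subset lies in none of them is at most $2^ne^{-n}<1$. So some choice of at most $2n/p$ sets covers all the $(m-g)$-subsets.

Let $\mathcal B$ be the union of these choices over $g\le m\le n$. This provides $B(T)$ whenever $|T|\le n-g$. For larger $T$, take $B(T)=[n]$, which is the set chosen for $m=n$.

It remains to bound $\binom{n+g}g$ from below. The $4g+1$ terms $\binom{4g}{i}3^{4g-i}$ sum to $256^g$. The ratio of term $i+1$ to term $i$ is $(4g-i)/(3i+3)$, so the largest term has $i=g$. Hence
$$
\binom{n+g}{g}\ge\binom{4g}{g}\ge\frac{(256/27)^g}{4g+1}.\qquad∎
$$

## 3. Partial match

Write $\ell=\log c\ge1$.

**Degree.** Let $n=\lfloor(2+\ell)g\rfloor\ge3g$, and use the cover of Lemma 3 in Lemma 2. Each output has at most $c^g$ wires. Since $27/256<1/8$, each input has $|\mathcal B|\lesssim2^{n-2g}\le c^g$ wires. Taking $n$-th roots and letting $g\to\infty$ gives
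$$
\delta(P_c)\le c^{1/(2+\ell)}.
$$

**Size.** Write $\psi=\psi(\ell)\in(1,2)$ and $\lambda=\log\psi$. Let $k=\lceil\lambda n\rceil$, with $n$ large enough that $k<n$. Let $\mathcal B$ consist of all subsets of $[n]$ that contain one of the $n$ cyclic intervals of length $n-k$. Then $|\mathcal B|\le n2^k\lesssim\psi^n$.

Each position lies in a fraction $(n-k)/n\le1-\lambda$ of these intervals. So, for any $T$, some interval $J$ satisfies $|J\setminus T|\le(1-\lambda)(n-|T|)$. Put $B(T)=T\cup J$.

In the circuit of Lemma 2, the inputs have $c^n|\mathcal B|\lesssim(c\psi)^n$ wires in total. There are $c^{|T|}$ outputs with support $T$, so the number of wires at the outputs is at most
$$
\sum_{T\subseteq[n]}c^{|T|}\,c^{(1-\lambda)(n-|T|)}=c^n(1+c^{-\lambda})^n=c^n(1+\psi^{-\ell})^n=(c\psi)^n.
$$
Hence $\sigma(P_c)\le c\psi$.

## 4. Disjointness

Index the rows and columns of $R_n$ by sets $X,T\subseteq[n]$, so that $R_n[X,T]=1$ exactly when $X\cap T=\varnothing$. This is the submatrix of $P_2^{\otimes n}$ on the patterns in $\{0,*\}^n$, where $X$ is the set of ones of the string and $T$ is the support of the pattern.

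From now on let $n=3g$, and take the cover of Lemma 3. Restrict the circuit of Lemma 2 to this submatrix, and record each $z\in\{0,1\}^B$ by its set $W$ of zeros. We obtain the following circuit $C$ for $R_n$.

* The gates are the pairs $(B,W)$ with $B\in\mathcal B$ and $W\subseteq B$.
* The input $X$ is joined to $(B,W)$ when $W=B\setminus X$.
* The output $T$ is joined to $(B,W)$ when $B=B(T)$ and $T\subseteq W$.

### 4.1 Degree

Write $C$ as $R_n=UV$. Each row of $U$ has $|\mathcal B|\lesssim(27/16)^g$ nonzero entries, and each column of $V$ has at most $2^g$. Since $R_n$ is symmetric,
$$
R_{2n}=(U\otimes V^{\mathsf T})(V\otimes U^{\mathsf T}).
$$
This circuit has degree $\lesssim(27/16)^g\,2^g=(3/2)^n$. Hence $\delta(R)\le\sqrt{3/2}$.

### 4.2 Size

The next lemma uses $k$ extra coordinates to even out the two sides of each gate.

**Lemma 4.** *Suppose $M$ has a $0/1$ circuit whose $i$-th gate is joined to $a_i$ inputs and $b_i$ outputs. Then $M\otimes R_k$ has a $0/1$ circuit of size at most*
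$$
2\cdot2^k\sum_i(a_i+b_i)\;+\;3\cdot6^{k/2}\sum_i\sqrt{a_ib_i}.
$$

*Proof.* The matrix $M$ is a sum of products $uv$, one for each gate, where $u$ is a column with $a=a_i$ ones and $v$ is a row with $b=b_i$ ones. We build a circuit for each $uv\otimes R_k$ and place these circuits side by side.

For every $0\le j\le k$,
$$
uv\otimes R_k=(u\otimes R_j\otimes I_{2^{k-j}})\,(v\otimes I_{2^j}\otimes R_{k-j}).
$$
The two factors have $F_j=a\,3^j2^{k-j}$ and $G_j=b\,2^j3^{k-j}$ nonzero entries. Their geometric mean $\mu=6^{k/2}\sqrt{ab}$ does not depend on $j$. Choose $j$ as follows.

* If $F_0\ge G_0$, take $j=0$. The size is at most $2F_0=2\cdot2^ka$.
* If instead $F_k\le G_k$, take $j=k$. The size is at most $2G_k=2\cdot2^kb$.
* Otherwise, take the least $j$ with $F_j\ge G_j$. Then $j\ge1$, $G_j\le\mu$ and $F_j=\frac32F_{j-1}\le\frac32\mu$. The size is at most $3\mu$. ∎

We apply the lemma to $C$, with $i$ running over the gates $(B,W)$. The idea is that wires from inputs favour gates with small $W$, while wires to outputs favour gates with large $W$. To measure this, give each gate the weight $s^{|W|}$, where $s>0$ is a constant.

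The gate $(B,W)$ is joined to exactly $2^{n-|B|}$ inputs. By Lemma 3 and the binomial theorem,
$$
\begin{aligned}
\sum_i a_i\,s^{|W|}
&=2^n\sum_{B\in\mathcal B}\Bigl(\frac{1+s}2\Bigr)^{|B|}\\
&\lesssim 8^g\Bigl(\frac{27}{256}\Bigr)^g\Bigl(1+\frac{1+s}2\Bigr)^{4g}
=\Bigl(\frac{27}{32}\Bigr)^g\Bigl(\frac{3+s}2\Bigr)^{4g}.
\end{aligned}\tag{1}
$$
Counting the other wires by their output $T$, and using $|B(T)\setminus T|\le g$, gives
$$
\begin{aligned}
\sum_i b_i\,s^{-|W|}
&=\sum_{T\subseteq[n]}\ \sum_{T\subseteq W\subseteq B(T)}s^{-|W|}\\
&\le\sum_{T\subseteq[n]}s^{-|T|}\Bigl(1+\frac1s\Bigr)^g
=\Bigl(1+\frac1s\Bigr)^{4g}.
\end{aligned}\tag{2}
$$

At $s=1$, these two estimates give
$$
\sum_i(a_i+b_i)\lesssim(27/2)^g+16^g\lesssim16^g.\tag{3}
$$

At $s=\sqrt3$, we have $\frac{3+s}2\bigl(1+\frac1s\bigr)=2+\sqrt3$. Also $(2+\sqrt3)^4=97+56\sqrt3<194$, because $3\cdot56^2=97^2-1$. The Cauchy–Schwarz inequality therefore gives
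$$
\Bigl(\sum_i\sqrt{a_ib_i}\Bigr)^2
\le\Bigl(\sum_i a_i\,s^{|W|}\Bigr)\Bigl(\sum_i b_i\,s^{-|W|}\Bigr)
\lesssim\Bigl(\frac{27\cdot194}{32}\Bigr)^g.\tag{4}
$$

Now let $g$ be a multiple of $10$, and put $k=11g/10$. The first four terms of the binomial expansion show that
$$
\Bigl(1+\frac1{24}\Bigr)^{10}>1+\frac{240+45+5}{576}>\frac32 .
$$
So $(3/2)^{11/10}<\frac32\cdot\frac{25}{24}=\frac{25}{16}$, and hence $6^k\le4^k(25/16)^g$. Since $25\cdot27\cdot194=130950<131072=2^{17}$, estimate (4) yields
$$
\Bigl(6^{k/2}\sum_i\sqrt{a_ib_i}\Bigr)^2
\lesssim4^k\Bigl(\frac{25\cdot27\cdot194}{2^9}\Bigr)^g
\le\bigl(2^k\,16^g\bigr)^2.\tag{5}
$$

By (3) and (5), both terms in Lemma 4 are $\lesssim2^k16^g=2^{51g/10}$. The matrix being computed is $R_{3g}\otimes R_k=R_{41g/10}$. Hence
$$
\sigma(R)\le2^{51/41}.
$$
Every circuit above has weights in $\{0,1\}$, so Theorem 1 is proved. ∎

## 5. Theorem 1 implies Theorem A

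We have $51/41<1.244<1.244844$. Since $(3/2)^5<8$, we also have $\sqrt{3/2}<2^{0.3}<2^{0.319866}$. The two bounds on $\sigma(P_c)$ are identical. Finally, put $\ell=\log c$ and $\theta=\ell/(c-1)$. Then $0<\theta\le1$, because $c\le2^{c-1}$, and so
$$
\frac1{2+\ell}\le\frac1{1+\theta+\ell}=\frac{c-1}{(c-1)+c\ell}.
$$
This proves Theorem A.

Ye's statement also records some evaluations of these bounds.

* **Disjointness.** In decimal form, $\sigma(R)<2.37$ and $\delta(R)<1.25$.
* **The case $c=2$.** Here $\psi(1)=(1+\sqrt5)/2$, so $\sigma(P_2)\le1+\sqrt5$ and $\delta(P_2)\le2^{1/3}<1.26$.
* **Degree as $c\to\infty$.** The logarithm of the degree bound in Theorem A is $1-\frac{1+\theta}{1+\theta+\ell}=1-\Theta(1/\ell)$. So the bound is $2-\Theta(1/\log c)$.
* **Size as $c\to\infty$.** The number $\varepsilon=\psi(\ell)-1$ solves $\varepsilon(1+\varepsilon)^\ell=1$, and the left side increases with $\varepsilon$. It tends to $0$ at $\varepsilon=(\ln\ell)/(2\ell)$ and to infinity at $\varepsilon=2(\ln\ell)/\ell$. So $c\,\psi(\log c)=c\bigl(1+\Theta(\log\log c/\log c)\bigr)$.
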